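\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{On the hardness of optimal ordering: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A player inspects independent random variables with known distributions one at a time, and may keep one of them at the moment it is revealed. Agrawal, Sethuraman and Zhang proved that finding the best order of inspection is NP-hard, even when each variable has a support of the form $\{0,m_i,1\}$. Their proof first determines the structure of optimal orderings by two interchange arguments, and then analyzes a partitioning problem by calculus. We give a direct proof that needs neither step. After a change of scale, their distributions become fair bets, and one inequality bounds the value of every ordering. We also give short proofs of their $O(n^2)$ algorithm and their $1.25$ prophet inequality for two-point distributions.
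\end{abstract}

\section{Introduction}

Suppose that a player is shown independent random variables $X_1,\ldots,X_n$ in turn. She knows their distributions, and as each value appears she must either take it and end the game, or give it up for good. If the order is prescribed, backward induction tells her how to maximize her expected reward. If she may also choose the order, she has $n!$ such problems to compare.

Agrawal, Sethuraman and Zhang~\cite{ASZ} showed that this choice is NP-hard even for three-point distributions. Their proof splits the variables into a set $S$ of those accepted only at their highest value, and a set $T$ of those accepted at either positive value. One interchange argument shows that $S$ comes before $T$ in an optimal ordering, and another shows how $T$ is sorted. This turns the ordering problem into a partitioning problem. They then encode \textsc{Subset Product} in that problem, and locate the optimum by differentiating its objective twice. How much of this does the hardness result require?

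\paragraph{Our contributions.}
We show that nothing has to be proved about the structure of optimal orderings. We use the distributions of~\cite{ASZ} with one parameter changed, and we keep their sets $S$ and $T$. The new step is to measure rewards on a scale on which stopping in $T$ is a fair bet. The set $T$ then contributes nothing to the expected reward, wherever its members are placed. Only the probability of stopping in $S$ depends on the order, and it has an immediate upper bound.

All three theorems below appear in~\cite{ASZ}; what we contribute is their proofs.
\begin{itemize}
\item {\bf NP-hardness for 3-point distributions (Theorem~\ref{th:hardness} in \S\ref{sec:hardness}).} This is our main proof. It covers the full statement, including the restriction that all variables have the same mean conditional on being positive. Apart from backward induction and the NP-completeness of \textsc{Product Partition}, it uses only the inequality of arithmetic and geometric means.
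\item {\bf Optimal ordering for 2-point distributions (Theorem~\ref{th:algorithm} in \S\ref{sec:algorithm}).} Here too we bound every ordering directly, by conditioning on all variables but one.
\item {\bf Prophet inequality for 2-point distributions (Theorem~\ref{th:prophet} in \S\ref{sec:prophet}).} We obtain the factor $1.25$ by multiplying two inequalities. This replaces an optimization in three cases.
\end{itemize}
Section~\ref{sec:hardness} does not depend on Section~\ref{sec:two-point}. We do not revisit the FPTAS of~\cite{ASZ}.

\subsection{Related Work}

\noindent\textbf{Optimal ordering:} The problem goes back to Hill~\cite{Hill}, who showed that choosing the order adaptively gives no advantage. Hill and Hordijk~\cite{HH} found optimal orders for several families of distributions. Approximation schemes are given in~\cite{FLX,LPPSS,SS}. The proof in~\cite{ASZ} is the only earlier proof of Theorem~\ref{th:hardness} that we know.

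\medskip
\noindent\textbf{Composition ordering:} Kawase, Makino and Seimi~\cite{KMS} studied the best order in which to compose given functions. The maps $v\mapsto E[\max(X_i,v)]$ are a special case. Their work precedes~\cite{ASZ} and already contains an $O(n^2)$ algorithm for two-point distributions. They also used \textsc{Product Partition}, as we do, to prove hardness for monotone convex functions with two linear pieces. That result does not require the functions to come from random variables.

\medskip
\noindent\textbf{Prophet inequalities:} In any fixed order, the expected maximum of independent nonnegative variables is at most twice the player's optimal reward~\cite{KS}. See Peng and Tang~\cite{PT} for recent bounds when the player chooses the order and the distributions are arbitrary.

\section{Preliminaries}
\label{sec:prelims}

An ordering is a permutation $\sigma$ of $\{1,\ldots,n\}$, and $X_{\sigma(t)}$ is revealed at step $t$. A player who accepts nothing receives $0$. The best expected reward from step $t$ onward is given by backward induction:
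\begin{equation}\label{eq:dp}
V_\sigma(n+1)=0,\qquad V_\sigma(t)=E[\max(X_{\sigma(t)},V_\sigma(t+1))].
\end{equation}
It is attained by accepting $X_{\sigma(t)}$ exactly when it exceeds the \emph{threshold} $V_\sigma(t+1)$. We write $V_\sigma:=V_\sigma(1)$. For finite distributions with rational values and probabilities written in binary, \eqref{eq:dp} computes $V_\sigma$ exactly in polynomial time.

\begin{definition}[Optimal ordering problem]
Given the distributions of independent variables $X_1,\ldots,X_n$, find an ordering $\sigma$ whose value $V_\sigma$ equals $\OPT:=\max_{\sigma'}V_{\sigma'}$.
\end{definition}

\section{Hardness of optimal ordering}
\label{sec:hardness}

\begin{theorem}[\cite{ASZ}]
\label{th:hardness}
The optimal ordering problem is NP-hard, even when each $X_i$ has support exactly $\{0,m_i,1\}$ with $m_i\in(0,1)$, and $E[X_i\mid X_i>0]$ is the same for all $i$.
\end{theorem}

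We reduce from the following NP-complete problem~\cite{NBCK}.\footnote{It is one step from the \textsc{Subset Product} problem used in~\cite{ASZ}, which asks whether some of the given positive integers have product $B$. If all of them together have product $P$, append $2P$ and $2B^2$. An equal split must separate these two numbers, since $4PB^2>P$. If the old numbers on the side of $2P$ have product $x$, the split is equal exactly when $2Px=2B^2P/x$, that is, when $x=B$. Entries equal to $1$ can be discarded.}

\begin{problem}
\textsc{Product Partition}: Given $n\ge2$ integers $a_1,\ldots,a_n\ge2$, write $A_S:=\prod_{i\in S}a_i$. Is there a partition $(S,T)$ of $\{1,\ldots,n\}$ with $A_S=A_T$?
\end{problem}

\begin{proof}[Proof of Theorem~\ref{th:hardness}]
Let $A:=\prod_i a_i$. Take independent variables $X_i$ as in the table below, and put $Z_i:=(A+1)X_i-A$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
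\begin{tabular}{r ccc}
\hline
Value of $X_i$ & $0$ & $(A-a_i)/(A+1)$ & $1$\\
Value of $Z_i$ & $-A$ & $-a_i$ & $1$\\
Probability & $1/a_i^2$ & $(a_i-1)/a_i^2$ & $(a_i-1)/a_i$\\
\hline
\end{tabular}
\end{center}
This instance can be written down in polynomial time, and the middle value of $X_i$ lies in $(0,1)$ because $1<a_i<A$. The last two columns form a fair bet, since winning $1$ is $a_i$ times as likely as losing $a_i$. Thus $E[Z_i\mid X_i>0]=0$, and $E[X_i\mid X_i>0]=A/(A+1)$ for every $i$. We keep score on the scale of the $Z_i$: accepting $X_i$ scores $Z_i$, and never stopping scores $-A$.

For a partition $(S,T)$, with empty parts allowed, consider the rule that accepts a variable in $S$ when it equals $1$, and a variable in $T$ when it is positive. For every ordering, the optimal threshold rule has this form. Indeed, each threshold lies in $[0,1)$, because the variables still to come are all $0$ with positive probability.

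Run such a rule in \emph{any} order. Stopping in $S$ scores $1$. Stopping at $i\in T$ scores $0$ on average, because whether $i$ is reached is independent of $X_i$. The rule never stops with probability $1/(A_SA_T^2)=1/(AA_T)$, and it then scores $-A$. Therefore
\[
E[\text{score}]\;=\;\Pr(\text{stop in }S)-\frac1{A_T}\;\le\;1-\frac1{A_S}-\frac1{A_T}.
\]
The inequality holds because stopping in $S$ requires some variable in $S$ to equal $1$, an event of probability $1-1/A_S$. It is an equality when $S$ is probed first. Maximizing over orderings and partitions, and using $A_SA_T=A$, we get
\[
(A+1)\,\OPT-A\;=\;\max_{(S,T)}\left(1-\frac1{A_S}-\frac1{A_T}\right)\;\le\;1-\frac2{\sqrt A}
\]
by the inequality of arithmetic and geometric means. Equality holds if and only if some partition has $A_S=A_T$. Given an optimal ordering, we can therefore decide \textsc{Product Partition} by computing $\OPT$ from \eqref{eq:dp} and testing whether $A(A+1)^2(1-\OPT)^2=4$.
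\end{proof}

The distributions of~\cite{ASZ} are those in the table with $A$ replaced by $B^2$, where $B$ is the target of \textsc{Subset Product}. Our choice makes the optimal value symmetric in $S$ and $T$.

\section{Ordering two-point distributions}
\label{sec:two-point}

In this section $X_i$ is \emph{high}, with value $h_i$, with probability $p_i$. Otherwise it is \emph{low}, with value $\ell_i\le h_i$. A constant is regarded as always high. Replacing each $X_i$ by $\max(X_i,0)$ changes no $V_\sigma$ and cannot decrease $E[\max_iX_i]$, so we assume $\ell_i\ge0$. Let $H_i$ be $h_i$ if $X_i$ is high and $0$ otherwise, and put
\[
\mu_j:=E[X_j],\qquad Y_j:=\max_{i\ne j}H_i\quad(Y_j:=0\text{ if }n=1).
\]
Note that $Y_j$ is independent of $X_j$. The orderings used below are those of~\cite{ASZ}.

\subsection{Optimal ordering algorithm}
\label{sec:algorithm}

\begin{theorem}[\cite{KMS,ASZ}]
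\label{th:algorithm}
For two-point distributions, an optimal ordering can be found with $O(n^2)$ arithmetic operations.
\end{theorem}

Let $\sigma^j$ be an ordering that places $j$ last and sorts the other indices by decreasing $h_i$. By the next proposition, it suffices to sort once and evaluate $\sigma^1,\ldots,\sigma^n$ by \eqref{eq:dp}, which proves the theorem.

\begin{prop}
\label{prop:formula}
$\OPT=\max_jV_{\sigma^j}=\max_jE[\max(Y_j,\mu_j)]$.
\end{prop}

\begin{proof}
In the ordering $\sigma^j$, stop at the first $i\ne j$ with $H_i>\mu_j$, and take $X_j$ if there is none. This shows that $V_{\sigma^j}\ge E[\max(Y_j,\mu_j)]$.

Conversely, fix any ordering $\sigma$. Let $j$ be the first variable whose low value exceeds its threshold, or the last variable if there is none. The optimal rule accepts only high values before $j$, and it collects $X_j$ if it reaches $j$. Condition on all variables other than $X_j$. Either the rule stops before $j$ and earns at most $Y_j$, or it reaches $j$ and earns $\mu_j$ on average. Hence $V_\sigma\le E[\max(Y_j,\mu_j)]$.
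\end{proof}

\subsection{Prophet inequality for optimal ordering}
\label{sec:prophet}

\begin{theorem}[\cite{ASZ}]
\label{th:prophet}
For two-point distributions, $E[\max_iX_i]\le1.25\cdot\OPT$.
\end{theorem}

\begin{proof}
Choose $j$ with the largest low value, so that $M:=\max_iX_i=\max(Y_j,X_j)$. Let $D:=E[M]-\OPT\ge0$, and put
\[
z:=\Pr(Y_j>\ell_j),\qquad u:=p_jh_j,\qquad w:=(1-p_j)\ell_j.
\]
Then $u+w=\mu_j\le\OPT$. We bound $D$ in two ways.

If $Y_j\le\ell_j$ then $M=X_j$, and if $Y_j>\ell_j$ then $M\le Y_j+H_j$. Conditioning on $Y_j$ gives $E[M]\le E[\max(Y_j,\mu_j)]+zu$. So $D\le zu$ by Proposition~\ref{prop:formula}.

The player can also probe all variables by decreasing $h_i$ and stop at the first high one, earning $\max(Y_j,H_j)$. This equals $M$ unless $X_j$ is low and $Y_j\le\ell_j$, in which case it falls short by at most $\ell_j$. So $D\le(1-z)w$.

Multiplying the two bounds gives
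\[
D^2\;\le\;z(1-z)\cdot uw\;\le\;\frac14\cdot\frac{\mu_j^2}{4},
\]
and hence $D\le\mu_j/4\le\OPT/4$.
\end{proof}

\paragraph{Tightness.} An example with two variables in~\cite{ASZ} shows that $1.25$ cannot be lowered.

\section{Conclusions and further directions}

The hardness of optimal ordering follows from the identity
\[
(A+1)(1-\OPT)=\min_{(S,T)}\left(\frac1{A_S}+\frac1{A_T}\right),
\]
which holds for the instances of Section~\ref{sec:hardness} and can be proved without exchanging any two variables.

Although \textsc{Product Partition} is strongly NP-complete~\cite{NBCK}, the reduction does not establish strong NP-hardness, because the middle values involve the exponentially large number $A$. It would be interesting to find an equally short reduction in which all numerators and denominators are polynomially bounded.

\begin{thebibliography}{10}

\bibitem{ASZ}
S.~Agrawal, J.~Sethuraman and X.~Zhang.
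On optimal ordering in the optimal stopping problem.
In \emph{Proceedings of EC}, 2020. arXiv:1911.05096.

\bibitem{FLX}
H.~Fu, J.~Li and P.~Xu.
A PTAS for a class of stochastic dynamic programs.
In \emph{Proceedings of ICALP}, 2018.

\bibitem{Hill}
T.~P.~Hill.
Prophet inequalities and order selection in optimal stopping problems.
\emph{Proceedings of the American Mathematical Society}, 88:131--137, 1983.

\bibitem{HH}
T.~P.~Hill and A.~Hordijk.
Selection of order of observation in optimal stopping problems.
\emph{Journal of Applied Probability}, 22:177--184, 1985.

\bibitem{KMS}
Y.~Kawase, K.~Makino and K.~Seimi.
Optimal composition ordering problems for piecewise linear functions.
\emph{Algorithmica}, 80, 2018. arXiv:1601.05480.

\bibitem{KS}
U.~Krengel and L.~Sucheston.
Semiamarts and finite values.
\emph{Bulletin of the American Mathematical Society}, 83:745--747, 1977.

\bibitem{LPPSS}
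A.~Liu, R.~Paes Leme, M.~P\'al, J.~Schneider and B.~Sivan.
Variable decomposition for prophet inequalities and optimal ordering.
In \emph{Proceedings of EC}, 2021.

\bibitem{NBCK}
C.~T.~Ng, M.~S.~Barketau, T.~C.~E.~Cheng and M.~Y.~Kovalyov.
``Product Partition'' and related problems of scheduling and systems reliability: Computational complexity and approximation.
\emph{European Journal of Operational Research}, 207:601--604, 2010.

\bibitem{PT}
B.~Peng and Z.~G.~Tang.
Order-selection prophet inequality (almost) goes i.i.d.
arXiv:2610.34892, 2026.

\bibitem{SS}
D.~Segev and S.~Singla.
Efficient approximation schemes for stochastic probing and selection-stopping problems.
arXiv:2007.13121, 2020.

\end{thebibliography}
\end{document}
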